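\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\A}{\Rightarrow}
\newcommand{\les}{\le_\cA}
\newcommand{\eqs}{\simeq_\cA}
\newcommand{\tha}{\vdash_{\!\mathrm{a}}}
\newcommand{\srt}{\mathtt{s}}
\newcommand{\vphi}{\varphi}
\newcommand{\nf}{{\downarrow}}
\newcommand{\er}[1]{\underline{#1}}
\newcommand{\I}[1]{[\![#1]\!]}
\newcommand{\An}{\mathrm{An}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Type-checking in the Calculus of Algebraic Constructions with Arbitrary Size Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Sized types reduce termination to type-checking, and their precision
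depends on the algebra in which sizes are written. For the Calculus of
Algebraic Constructions, Blanqui proved that unannotated terms can be
type-checked if satisfiability of size constraints is decidable and
satisfiable constraints have computable most general solutions. He
established these properties for the successor algebra. Most general
solutions cease to exist when addition is allowed.

We first remove this hypothesis. For every size algebra, type-checking
of arbitrarily annotated terms is decidable, uniformly in the
signature, if and only if satisfiability of size inequalities is
decidable. We then classify the sixteen algebras obtained by adding
some of $+$, $\times$, $\max$ and $\min$ to zero, successor and
$\infty$. Type-checking is undecidable if the algebra contains
$\times$, or both $+$ and $\min$. It is decidable in the six other
cases, where we show that constraint solving is polynomial,
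NP-complete or NEXPTIME-complete. For unannotated terms, the problem
considered by Blanqui is decidable in all sixteen algebras.
\end{abstract}


\section{Introduction}

A sized type \cite{hughes96,barthe04,xi02} is an inductive type
together with a bound on the size of its elements. By giving
subtraction the type $nat^\alpha\A nat^\beta\A nat^\alpha$, for
instance, one records that $x-y$ is no bigger than $x$, and a
recursive call on $x-y$ can then be justified by typing. Bounds are
written in a {\em size algebra}. The usual one has only variables, a
successor $s$ and a symbol $\infty$ for the absence of a bound. Many
common functions call for more:
\[
\begin{array}{rcl}
app &:& list^\alpha\A list^\beta\A list^{\alpha+\beta}\\
node &:& tree^\alpha\A tree^\beta\A tree^{s\max(\alpha,\beta)}\\
zip &:& list^\alpha\A list^\beta\A list^{\min(\alpha,\beta)}\\
mult &:& nat^\alpha\A nat^\beta\A nat^{\alpha\times\beta}
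\end{array}
\]

The Calculus of Algebraic Constructions \cite{blanqui05mscs} combines
dependent and polymorphic types with definitions by rewriting. Its
version with size annotations, CACSA, was defined in \cite{blanqui04}
over an arbitrary size algebra. In \cite{blanqui05csl}, Blanqui
considers an environment $\Gamma$ and a term $t$ whose annotations are
all $\infty$, and shows how to decide whether $\Gamma\vdash t:T\psi$
for some size substitution $\psi$. He assumes that satisfiability of
size constraints is decidable and that satisfiable constraints have a
computable most general solution, and he proves this for the successor
algebra. His later treatment of the simply-typed case
\cite{blanqui18} also requires smallest solutions, as well as monotone
size symbols, and verifies these hypotheses for the successor algebra
with constants.

Two difficulties remain. The first one is pointed out in
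\cite{blanqui05csl}: the constraint $1\le\alpha+\beta$ has no most
general solution, so the method does not apply to addition. The second
one is that the judgments needed for checking a rewrite rule have
annotated environments. For the rule
$app~(cons~x~l)~l'\to cons~x~(app~l~l')$, one has to check
\[
x:nat^\infty,\ l:list^\alpha,\ l':list^\beta\ \vdash\
cons~x~(app~l~l'):list^{s\alpha+\beta}.
\]
Here $\alpha$ and $\beta$ may not be instantiated. We call such
variables {\em parameters}.

We therefore study the following {\em typing problem}: given arbitrary
$\Gamma$, $t$ and $T$, and a finite set $\cP$ of parameters, is there
a size substitution $\psi$ fixing $\cP$ such that
$\Gamma\psi\vdash t\psi:T\psi$? If all the variables are parameters,
this is type-checking. The question of \cite{blanqui05csl} is a
special case of $\cP=\emptyset$. In between, it is the reconstruction
of missing annotations.

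Our first result (Theorem \ref{thm-dec}) is that typing problems are
decidable exactly when the satisfiability of size inequalities with
parameters is decidable. Neither most general solutions, nor minimal
types, nor monotone size symbols are needed.

Our second result (Theorem \ref{thm-class}) settles the algebras built
from $0$, $s$, $\infty$ and a set $F\subseteq\{+,\times,\max,\min\}$,
ordered by their meaning in $\bN\cup\{\infty\}$:

\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
$F$ & satisfiability & type-checking\\\hline
$\emptyset$, $\{\max\}$, $\{\min\}$ & polynomial time & decidable\\
$\{+\}$ & NP-complete & decidable\\
$\{+,\max\}$, $\{\max,\min\}$ & NEXPTIME-complete & decidable\\
$\{+,\min\}$, $\{+,\max,\min\}$ & undecidable & undecidable\\
any set containing $\times$ & undecidable & undecidable
\end{tabular}
\end{center}

\noindent
In the fourth line, the size ordering is definable in Presburger
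arithmetic, so subtyping is decidable although type-checking is
not. Parameters are essential to the last two lines: with
$\cP=\emptyset$, typing problems are decidable for every $F$ (Theorem
\ref{thm-nopar}). This answers the question about $+$ and $\times$
raised in the conclusion of \cite{blanqui05csl}.

{\bf Outline.} Section \ref{sec-terms} recalls the calculus. Section
\ref{sec-dec} shows that typing and constraint satisfiability reduce
to each other. Section \ref{sec-cons} establishes the classification,
and Section \ref{sec-conclu} discusses related works. The proofs of
two lemmas of Section \ref{sec-cons} are placed at the end of the
paper.


\section{Terms and types}
\label{sec-terms}

{\bf Size algebras.} A {\em size algebra} $\cA$ is the set of
first-order terms $a,b,\ldots$ over a countably infinite set of {\em
size variables} $\alpha,\beta,\ldots$ and a finite set of symbols
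containing a constant $\infty$, together with a quasi-ordering $\les$
such that $a\les b$ implies $a\vphi\les b\vphi$ for every size
substitution $\vphi$. We write $\eqs$ for the associated
equivalence. Nothing else is assumed until Section \ref{sec-cons}.

{\bf Terms.} We follow \cite{blanqui04}. The sorts $\srt$ are $\star$
and $\Box$. A {\em signature} is a finite set of symbols, divided into
{\em constant predicate symbols} $C$ and other symbols $f$. Terms are
given by
\[
t ::= \srt ~|~ x ~|~ C^a ~|~ f ~|~ [x:t]t ~|~ (x:t)t ~|~ tt
\]
where $[x:U]v$ is an abstraction and $(x:U)V$ a product, abbreviated
$U\A V$ if $x$ is not free in $V$. The expression $a$ in $C^a$ is an
{\em annotation}. Each variable $x$ has a sort $\srt_x$. Each symbol
$f$ has a sort $\srt_f$ and a type $\tau_f$, and each $C$ has a type
$\tau_C$.

{\bf Rewriting.} We are given a finite set $\cR$ of rules
$f\vec l\to r$, where $\vec l$ is built from variables and symbol
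applications and contains the free variables of $r$. No rule is headed
by a constant predicate symbol. As in \cite{blanqui05csl}, the only
annotation in rules and in the types of predicate symbols is
$\infty$. We write $\to$ for the union of $\beta$-reduction and
rewriting, $t\downarrow u$ if $t$ and $u$ have a common reduct, and
$t\nf$ for the normal form of $t$.

{\bf Typing.} Subtyping and typing are defined in Figures
\ref{fig-sub} and \ref{fig-typ}. These are the original rules of
\cite{blanqui04}. In \cite{blanqui05csl}, the subtyping rule (size) is
restricted to arguments $\vec t$ without size variables, for the sake
of most general solutions. We do not need this restriction.

\begin{figure}[ht]
\caption{Subtyping rules\label{fig-sub}}
\begin{gather*}
\text{(refl)}~~T\le T\qquad
\text{(size)}~~\frac{a\les b}{C^a\vec t\le C^b\vec t}\qquad
\text{(prod)}~~\frac{U'\le U\quad V\le V'}{(x:U)V\le(x:U')V'}\\[2mm]
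\text{(conv)}~~\frac{T\downarrow T'\quad T'\le U'\quad U'\downarrow U}{T\le U}\qquad
\text{(trans)}~~\frac{T\le U\quad U\le V}{T\le V}
\end{gather*}
\end{figure}

\begin{figure}[ht]
\caption{Typing rules ($x$ is not declared in $\Gamma$)\label{fig-typ}}
\begin{gather*}
\text{(ax)}~\vdash\star:\Box\qquad
\text{(size)}~~\frac{\vdash\tau_C:\Box}{\vdash C^a:\tau_C}\qquad
\text{(symb)}~~\frac{\vdash\tau_f:\srt_f}{\vdash f:\tau_f\vphi}\\[2mm]
\text{(var)}~~\frac{\Gamma\vdash T:\srt_x}{\Gamma,x:T\vdash x:T}\qquad
\text{(weak)}~~\frac{\Gamma\vdash t:T\quad\Gamma\vdash U:\srt_x}{\Gamma,x:U\vdash t:T}\\[2mm]
\text{(prod)}~~\frac{\Gamma\vdash U:\srt\quad\Gamma,x:U\vdash V:\srt'}{\Gamma\vdash(x:U)V:\srt'}\quad~
\text{(abs)}~~\frac{\Gamma,x:U\vdash v:V\quad\Gamma\vdash(x:U)V:\srt}{\Gamma\vdash[x:U]v:(x:U)V}\\[2mm]
\text{(app)}~~\frac{\Gamma\vdash t:(x:U)V\quad\Gamma\vdash u:U}{\Gamma\vdash tu:V\{x\mapsto u\}}\quad~
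\text{(sub)}~~\frac{\Gamma\vdash t:T\quad\Gamma\vdash T':\srt\quad T\le T'}{\Gamma\vdash t:T'}
\end{gather*}
\end{figure}

An environment $x_1:U_1,\ldots,x_k:U_k$ is {\em valid} if the $x_i$
are distinct and each $U_i$ has type $\srt_{x_i}$ under the preceding
declarations. Any derivation of $\Gamma\vdash t:T$ contains, as proper
subderivations, the judgments expressing that $\Gamma$ is valid.

{\bf Assumptions.} We keep the standing assumptions of
\cite{blanqui05csl}. Symbol types are well sorted
($\vdash\tau_f:\srt_f$ and $\vdash\tau_C:\Box$), and:
\begin{enumerate}
\item rewriting with $\cR$ preserves typing;
\item $\to$ is confluent;
\item $\to$ terminates on typable terms.
\end{enumerate}
They hold when $\cR=\emptyset$, since erasing annotations then gives a
typable term of the Calculus of Constructions \cite{barendregt92}.

Let $\le_s$ be the relation generated by the subtyping rules (refl),
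(size) and (prod). The next properties, which build on Chen's work
\cite{chen98}, are proved for arbitrary size algebras in Sections 3
and 4 of the full version of \cite{blanqui04}.

\begin{lemma}[\cite{blanqui04}]
\label{lem-meta}
\begin{enumerate}
\item $T\le U$ iff there are $T',U'$ with $T\to^*T'$, $U\to^*U'$ and
$T'\le_s U'$. If $T$ and $U$ have normal forms, this is equivalent to
$T\nf\le_s U\nf$.
\item If $\Gamma\vdash t:T$, then $T=\Box$ or $\Gamma\vdash T:\srt$
for some sort $\srt$.
\item A term that reduces to $\Box$ is not typable.
\item $\beta$-reduction preserves typing.
\end{enumerate}
\end{lemma}

By the first item, $T\le\srt$ implies $T\to^*\srt$, and $T\le(x:U)V$
implies $T\to^*(x:U_1)V_1$ with $U\le U_1$ and $V_1\le V$. We also use
two routine facts: $\le$ is stable under term substitution, and the
domain of a typable product is typed by a sort.


\section{Decidability of typing}
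\label{sec-dec}

The one real choice in a typing derivation is the instance of $\tau_f$
used at each occurrence of a symbol $f$. Once these instances are
fixed, typing is easy to decide. There are infinitely many possible
instances. However, the checker never looks inside an annotation and
never creates one other than $\infty$: it only asks whether two given
annotations are equal, or ordered. There are finitely many possible
sets of answers, and we show that it is enough to try one choice of
instances for each of them.

\begin{definition}[Constraints]
A {\em constraint problem} is a finite conjunction of equalities $a=b$
and inequalities $a\le b$, together with a finite set $\cP$ of size
variables, its {\em parameters}. The other variables are {\em
unknowns}. A {\em solution} is a size substitution $\vphi$ that fixes
every parameter, makes the two sides of each equality syntactically
equal, and satisfies $a\vphi\les b\vphi$ for each inequality
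$a\le b$. We denote by $\SAT(\cA)$ the question whether a problem made
only of inequalities has a solution.
\end{definition}

\begin{lemma}
\label{lem-eq}
If $\SAT(\cA)$ is decidable, then so are $\les$ and the satisfiability
of constraint problems, and a solution of a satisfiable problem can be
computed.
\end{lemma}

\begin{proof}
To decide $a\les b$, make all variables parameters. Given a constraint
problem, apply first-order unification to its equalities, with
parameters as constants. If it fails, there is no solution. If it
returns $\theta$, the problem is satisfiable iff the image by $\theta$
of its inequalities is. A solution can then be found by
enumeration.\qed
\end{proof}

An {\em explicit term} $e$ is a term in which each occurrence of a
symbol $f$ carries an ordinary term $\tau$ as a label, written
$f_\tau$. It is {\em proper} if every label of $f$ is of the form
$\tau_f\vphi$. Removing the labels gives its {\em erasure} $\er
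e$. Figure \ref{fig-tha} defines a relation $\Gamma\tha e:T$, in which
$\Gamma$ and $T$ carry no labels.

\begin{figure}[ht]
\caption{Typing rules for explicit terms (bound variables are fresh for $\Gamma$)\label{fig-tha}}
\begin{gather*}
\Gamma\tha\star:\Box\qquad
\Gamma\tha C^a:\tau_C\qquad
\Gamma\tha f_\tau:\tau\qquad
\Gamma\tha x:T~~\text{if }(x:T)\in\Gamma\\[2mm]
\text{(prod)}~~\frac{\Gamma\tha d:\srt_x\quad\Gamma,x:\er d\tha e:\srt'}{\Gamma\tha(x:d)e:\srt'}\qquad
\text{(red)}~~\frac{\Gamma\tha e:T\quad T\to T'}{\Gamma\tha e:T'}\\[2mm]
\text{(abs)}~~\frac{\Gamma\tha d:\srt_x\quad\Gamma,x:\er d\tha e:V\quad V\neq\Box}{\Gamma\tha[x:d]e:(x:\er d)V}\\[2mm]
\text{(app)}~~\frac{\Gamma\tha d:(x:U)V\quad\Gamma\tha e:U'\quad U'\le U}{\Gamma\tha de:V\{x\mapsto\er e\}}
\end{gather*}
\end{figure}

\begin{lemma}[Correctness]
\label{lem-cor}
If $\Gamma$ is valid, $e$ is proper and $\Gamma\tha e:T$, then
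$\Gamma\vdash\er e:T$.
\end{lemma}

\begin{proof}
We use induction on $\tha$. The four axioms follow from the
corresponding typing rules and (weak). In (prod) and (abs), the first
premise shows that the extended environment is valid, so the induction
hypothesis applies to the second one. In (abs), $V$ is moreover typed
by a sort since $V\neq\Box$, and hence so is $(x:\er d)V$. In (red),
$T\neq\Box$, so $T$ is typed by a sort. So is $T'$, because reduction
preserves typing, and (sub) applies. In (app), $(x:U)V$ is typable, so
$U$ is typed by a sort. Thus $\Gamma\vdash\er e:U$ by (sub), and we
conclude by (app).\qed
\end{proof}

\begin{lemma}[Completeness]
\label{lem-comp}
If $\Gamma\vdash t:T$, then there are a proper $e$ and a term
$T'\le T$ such that $\er e=t$ and $\Gamma\tha e:T'$. If $T$ is a sort,
one can take $T'=T$.
\end{lemma}

\begin{proof}
The second claim follows from the first by Lemma \ref{lem-meta} and
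(red). We prove the first by induction on the height of the
derivation. The cases (ax), (size) and (var) are immediate, and for
(symb) we take the label $\tau_f\vphi$. The case (weak) holds because
$\tha$ is preserved by extending the environment, and (sub) holds by
transitivity.

For (prod) and (abs), the premise in the environment $\Gamma,x:U$ has
a subderivation of $\Gamma\vdash U:\srt_x$. This gives $d$ with
$\er d=U$ and $\Gamma\tha d:\srt_x$, and the case (prod) follows. For
(abs), we also get $\Gamma,x:U\tha e:V'$ with $\er e=v$ and $V'\le
V$. If $V'=\Box$ then $V\to^*\Box$, which is impossible since $V$ is a
subterm of the typable term $(x:U)V$, hence typable. So
$\Gamma\tha[x:d]e:(x:U)V'$, and $(x:U)V'\le(x:U)V$.

For (app), we get $\Gamma\tha d:T'$ and $\Gamma\tha e:U'$ with
$\er d=t$, $\er e=u$, $T'\le(x:U)V$ and $U'\le U$. Then
$T'\to^*(x:U_1)V_1$ with $U\le U_1$ and $V_1\le V$. By (red) and
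(app), $\Gamma\tha de:V_1\{x\mapsto u\}$, and this type is a subtype
of $V\{x\mapsto u\}$.\qed
\end{proof}

An {\em explicit judgment} $J$ consists of declarations
$x_1:d_1,\ldots,x_k:d_k$ and two terms $e$ and $d$, all of them
explicit. It is proper if these terms are. Put
$\Gamma_i=x_1:\er{d_1},\ldots,x_i:\er{d_i}$. The erasure of $J$ is
$(\Gamma_k,\er e,\er d)$. We say that $J$ is {\em accepted} if:
\begin{itemize}
\item the $x_i$ are distinct and $\Gamma_{i-1}\tha d_i:\srt_{x_i}$ for all $i$;
\item $d=\Box$, or $\Gamma_k\tha d:\srt$ for some sort $\srt$;
\item $\Gamma_k\tha e:T'$ for some $T'\le\er d$.
\end{itemize}
Let $\An(J)$ be the finite set made of $\infty$ and of the annotations
in $J$, labels included. A reduction step introduces no annotation
other than $\infty$. Hence every type derived in checking these
conditions has its annotations in $\An(J)$.

\begin{lemma}
\label{lem-acc}
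\begin{enumerate}
\item $\Gamma\vdash t:T$ iff $(\Gamma,t,T)$ is the erasure of an
accepted proper explicit judgment.
\item Given a proper $J$ and the restriction of $\les$ to $\An(J)$,
one can decide whether $J$ is accepted.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\Gamma\vdash t:T$, then $\Gamma$ is valid and $T$ is $\Box$ or
is typed by a sort. We apply Lemma \ref{lem-comp} to each of these
judgments. Conversely, Lemma \ref{lem-cor} shows in turn that $\Gamma$
is valid, that $T$ is $\Box$ or is typed by a sort, and that
$\Gamma\vdash t:T'$ with $T'\le T$. If $T=\Box$, then $T'=\Box$ by
Lemma \ref{lem-meta}. Otherwise we use (sub).

(2) Let $\Gamma$ be valid and $e$ be proper. By induction on $e$ and
confluence, any two types of $e$ for $\tha$ have a common reduct. By
Lemma \ref{lem-cor}, each of them is $\Box$ or typable, and therefore
terminates. So, if $e$ has a type, it has exactly one normal type.

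We compute it by recursion on $e$: we apply the rule matching the
shape of $e$ to the normal types of the immediate subterms, and
normalize the result. Nothing is lost by using normal types. Indeed,
sorts are normal, the normal form of a product is a product, $\le$ is
invariant under conversion, and a type other than $\Box$ does not
reduce to $\Box$. The environment stays valid if premises are checked
from left to right. Subtyping between normal forms is $\le_s$, which
only requires comparing elements of $\An(J)$. The three conditions of
acceptance can thus be checked in the order in which they are
listed.\qed
\end{proof}

We come to the key property. The map $h$ below acts on whole
annotations and need not be a substitution.

\begin{lemma}[Transfer]
\label{lem-transfer}
Let $h:\An(J)\to\cA$ be such that $h(\infty)=\infty$, and
$h(a)\les h(b)$ whenever $a\les b$. Let $h(J)$ be obtained by
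replacing every $C^a$ by $C^{h(a)}$. If $J$ is accepted, then so is
$h(J)$.
\end{lemma}

\begin{proof}
On terms with annotations in $\An(J)$, the map $h$ commutes with
erasure and with term substitution. It fixes the rules of $\cR$ and
the types $\tau_C$. Hence $T\to T'$ implies $h(T)\to h(T')$. By
induction on $\le_s$, $T\le_s U$ implies $h(T)\le_s h(U)$. By Lemma
\ref{lem-meta}(1), $h$ therefore preserves $\le$. Finally,
$h(V)=\Box$ only if $V=\Box$. So $h$ maps each rule instance used in
accepting $J$ to an instance of the same rule.\qed
\end{proof}

For the converse reduction, we encode inequalities into a type. Let
$\cC$ be $a_1\le b_1\wedge\ldots\wedge a_k\le b_k$ and let
$\gamma_1,\ldots,\gamma_m$ be distinct variables. Consider the
signature, with no rules, made of two constant predicate symbols
$N:\star$ and $E:\star\A\star$, of $id:N^\alpha\A N^\alpha$, and of
\[
f:E^\infty N^{\gamma_1}\A\cdots\A E^\infty N^{\gamma_m}\A
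(N^{a_1}\A N^{b_1})\A\cdots\A(N^{a_k}\A N^{b_k})\A N^\infty.
\]

\begin{lemma}
\label{lem-enc}
For all $c_1,\ldots,c_m\in\cA$, the judgment
\[
z_1:E^\infty N^{c_1},\ldots,z_m:E^\infty N^{c_m}\vdash
f~z_1\ldots z_m~\underbrace{id\ldots id}_{k}:N^\infty
\]
holds iff there is $\vphi$ with $\gamma_j\vphi=c_j$ for all $j$ and
$a_i\vphi\les b_i\vphi$ for all $i$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-acc}, the judgment holds iff one can label $f$ by
some $\tau_f\vphi$, and the $i$-th occurrence of $id$ by some
$N^{c'_i}\A N^{c'_i}$, in such a way that
$E^\infty N^{c_j}\le_s E^\infty N^{\gamma_j\vphi}$ and
$(N^{c'_i}\A N^{c'_i})\le_s(N^{a_i\vphi}\A N^{b_i\vphi})$. These
conditions say that $c_j=\gamma_j\vphi$ and
$a_i\vphi\les c'_i\les b_i\vphi$.\qed
\end{proof}

\begin{theorem}[Decidability of type-checking]
\label{thm-dec}
For every size algebra $\cA$, the following are equivalent.
\begin{enumerate}
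\item $\SAT(\cA)$ is decidable.
\item There is an algorithm which, given a signature and rules
satisfying the assumptions of Section \ref{sec-terms}, and given
$\Gamma$, $t$, $T$ and $\cP$, decides whether
$\Gamma\psi\vdash t\psi:T\psi$ for some $\psi$ fixing $\cP$, and
returns such a $\psi$ if there is one.
\item There is an algorithm which, given a well-sorted signature with
no rules, and given $\Gamma$, $t$ and $T$, decides whether
$\Gamma\vdash t:T$.
\end{enumerate}
\end{theorem}

\begin{proof}
(3) is a special case of (2). That (3) implies (1) is Lemma
\ref{lem-enc}, with $\gamma_j=c_j$ ranging over the parameters.

Assume (1). Build an explicit judgment $J$ from $(\Gamma,t,T)$ by
labeling each occurrence of a symbol $f$ with a renaming of
$\tau_f$. Each occurrence gets its own fresh variables, taken outside
$\cP$. By Lemma \ref{lem-acc}(1), the typing problem has a solution
iff $J\vphi$ is accepted for some $\vphi$ fixing $\cP$, and such a
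$\vphi$ is a solution.

There are finitely many constraint problems $\cD$, with parameters
$\cP$, whose constraints are of the form $a=b$ or $a\le b$ with
$a,b\in\An(J)$. For each satisfiable one, the algorithm computes an
arbitrary solution $\vphi_\cD$ and tests whether $J\vphi_\cD$ is
accepted. It answers yes if one test succeeds. All this is effective
by Lemmas \ref{lem-eq} and \ref{lem-acc}(2), and a positive answer is
correct.

Conversely, assume that $J\vphi$ is accepted and that $\vphi$ fixes
$\cP$. Let $\cD$ consist of all the constraints $a=b$ and $a\le b$,
with $a,b\in\An(J)$, that $\vphi$ satisfies. This problem is
satisfiable. For $a\in\An(J)$, put $h(a\vphi)=a\vphi_\cD$. The
equalities of $\cD$ ensure that $h$ is well defined on $\An(J\vphi)$,
and its inequalities that $h$ preserves $\les$. Moreover,
$h(\infty)=\infty$. By Lemma \ref{lem-transfer},
$h(J\vphi)=J\vphi_\cD$ is accepted.\qed
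\end{proof}


\section{Solving constraints}
\label{sec-cons}

For $F\subseteq\{+,\times,\max,\min\}$, let $\cA(F)$ be the algebra
whose symbols are $0$, $s$, $\infty$ and those of $F$. They have their
usual meaning in $\bN\cup\{\infty\}$, with
$0\times\infty=\infty\times0=0$. We write $a(\nu)$ for the value of
$a$ under a valuation $\nu$, and let $a\les b$ iff $a(\nu)\le b(\nu)$
for all $\nu$. This ordering is stable by substitution, and it
coincides with the one of \cite{blanqui05csl} on expressions built
from variables, $s$ and $\infty$. All the operations are monotone and
commute with suprema of increasing sequences. So it is enough to
consider valuations in $\bN$, which we call {\em finite}.

If $\times\notin F$, every expression is equivalent to $\infty$ or to
an expression not containing $\infty$. In the latter case we call it
{\em finite}. When $+\in F$ and $k\in\bN$, we write $ka$ for the sum
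of $k$ copies of $a$. An empty sum or maximum is $0$, and an empty
minimum is $\infty$.

We first bound the solutions by a gap argument (Lemma \ref{lem-gap}),
which gives five of the six decidable cases. The case $\{\max,\min\}$
needs a different construction (Lemma \ref{lem-compress}). We then
turn to lower bounds and undecidability, and collect the results in
Theorem \ref{thm-class}.

Write $a\simeq b$ for $a\le b\wedge b\le a$. Let $\pi_1,\ldots,\pi_m$
be the parameters of a problem, and let $\pi_0$ stand for the constant
$0$. The problem is {\em flat} if its constraints have the forms
\[
\alpha\le\beta,\qquad\alpha\simeq\pi_i,\qquad\alpha\simeq\infty,\qquad
\alpha\simeq s\beta,\qquad\alpha\simeq\beta\circ\gamma\quad(\circ\in F)
\]
where $\alpha,\beta,\gamma$ are unknowns and $0\le i\le m$. Since
$\eqs$ is a congruence, naming every subexpression by a new unknown
turns any inequality problem into an equisatisfiable flat one, in
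polynomial time. We denote by $n$ the number of unknowns of a flat
problem. We may always assume that the values of the unknowns contain
no variables other than $\pi_1,\ldots,\pi_m$, since the others can be
replaced by $0$.

The {\em weight} of an expression is its value when all variables are
equal to $1$.

\begin{lemma}[Small solutions]
\label{lem-gap}
Assume that $F\subseteq\{+,\max\}$ or that $m=0$. A satisfiable flat
problem has a solution mapping each unknown to $\infty$ or to an
expression of weight at most $2^{2^n}$. The bound can be replaced by
$2^{n+1}$ if $\times\notin F$, and by $n+2$ if
$F\subseteq\{\max,\min\}$.
\end{lemma}

\begin{proof}
Let $g_0=2$, and let $g_{i+1}$ be $g_i^2$, $2g_i$ or $g_i+1$ in the
three respective cases, so that $g_n$ is the announced bound. Take any
solution. One of the $n+1$ intervals $(g_i,g_{i+1}]$, $0\le i\le n$,
contains the weight of no unknown. Call an unknown {\em light} if its
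weight is at most $g_i$, and {\em heavy} otherwise. We send all the
heavy unknowns to $\infty$ and check the constraints.

In $\alpha\le\beta$, if $\alpha$ is heavy then so is $\beta$. In
$\alpha\simeq\pi_j$ the unknown is light, and in $\alpha\simeq\infty$
it is heavy. These constraints thus remain satisfied. Consider
$\alpha\simeq s\beta$ or $\alpha\simeq\beta\circ\gamma$. If the
arguments are light, then $\alpha$ has weight at most $g_{i+1}$, so it
is light and nothing changes. If an argument is heavy and the
operation is $s$, $+$ or $\max$, then $\alpha$ is heavy and both sides
become equivalent to $\infty$.

The operations $\min$ and $\times$ only occur when $m=0$, in which
case an expression is determined up to $\eqs$ by its weight. The
minimum of a heavy and a light argument is the light one, before and
after the change. The product of a heavy argument and $0$ is $0$,
before and after. In the remaining cases, $\alpha$ is heavy and both
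sides become equivalent to $\infty$.\qed
\end{proof}

This already settles the problems without parameters, even in algebras
whose ordering is undecidable.

\begin{theorem}[No parameters]
\label{thm-nopar}
For every $F\subseteq\{+,\times,\max,\min\}$, it is decidable in
$\cA(F)$ whether there is $\psi$ such that
$\Gamma\psi\vdash t\psi:T\psi$.
\end{theorem}

\begin{proof}
We run the algorithm of Theorem \ref{thm-dec} with
$\cP=\emptyset$. After unification of its equalities and flattening,
the satisfiability of each problem $\cD$ is decided by a finite
search, by Lemma \ref{lem-gap}. This search yields a solution
$\vphi_\cD$, which we choose so that $J\vphi_\cD$ has no size
variable. The elements of $\An(J\vphi_\cD)$ are then compared by
evaluation, and Lemma \ref{lem-acc}(2) applies.\qed
\end{proof}

From now on, parameters are allowed. The next lemma combines Lemma
\ref{lem-gap} with a standard constraint propagation technique. It is
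proved at the end of the paper.

\begin{lemma}
\label{lem-p}
$\SAT(\cA(F))$ is decidable in polynomial time if $F$ is $\emptyset$,
$\{\max\}$ or $\{\min\}$. The same holds for the algebra of
\cite{blanqui05csl}, which has no $0$.
\end{lemma}

\begin{lemma}
\label{lem-plus}
$\SAT(\cA(\{+\}))$ is NP-complete, and $\SAT(\cA(\{+,\max\}))$ is in
NEXPTIME.
\end{lemma}

\begin{proof}
A finite expression of $\cA(\{+\})$ is equivalent to an affine form
$k_0+k_1\pi_1+\cdots+k_m\pi_m$ with $k_i\in\bN$. Its weight is
$\sum k_i$, and affine forms are ordered coefficientwise. By Lemma
\ref{lem-gap}, it is enough to guess, for each unknown, either
$\infty$ or $m+1$ numbers not exceeding $2^{n+1}$. For hardness, we
reduce from one-in-three satisfiability with positive literals
\cite{schaefer78}, translating a clause into
$\alpha+\beta+\gamma\simeq s0$. A solution, evaluated at the zero
valuation, gives a satisfying assignment, and conversely.

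As $s$ and $+$ distribute over $\max$, a finite expression of
$\cA(\{+,\max\})$ is equivalent to the maximum of a nonempty set of
affine forms, none of which has a greater weight than the
expression. So we guess, for each unknown, either $\infty$ or a set of
forms of weight at most $2^{n+1}$. There are at most
$(2^{n+1}+1)^{m+1}$ such forms. Leaving aside the trivial cases
involving $\infty$, we must then check inequalities
$\max S\les\max S'$, where $S$ and $S'$ are sets of forms of
exponential size. Such an inequality fails iff, for some $p\in S$, the
system $p(\nu)\ge q(\nu)+1$ $(q\in S')$ has a solution in $\bN^m$. An
integer linear system of length $L$ in $m$ variables is decided in
time $m^{O(m)}L^{O(1)}$ \cite{kannan87}. The check thus takes
exponential time.\qed
\end{proof}

{\bf Maximum and minimum.} Let now $F=\{\max,\min\}$. A bound on
weights no longer helps, since the expressions $\min(\pi_1,s^k\pi_2)$
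are pairwise inequivalent and all have weight $1$. We represent
expressions by subsets of $\bN^{m+1}$ instead.

Vectors $u\in\bN^{m+1}$ are indexed by $0,\ldots,m$ and ordered
componentwise. A {\em down-set} is a downward closed set of
vectors. We let $u^-$ be the vector $(\max(u_i-1,0))_i$, $u\sqcap k$
the vector $(\min(u_i,k))_i$, and $\supp(u)$ the set
$\{i\mid u_i>0\}$. Let $W=\{u\mid\forall i,\ u_i\le u_0\}$. For
expressions over $\pi_1,\ldots,\pi_m$, define:
\begin{gather*}
\I{\pi_i}=\{u\mid u_i=0\}~~(0\le i\le m),\qquad
\I\infty=\bN^{m+1},\qquad
\I{sa}=\{u\mid u^-\in\I a\},\\
\I{\max(a,b)}=\I a\cup\I b,\qquad\I{\min(a,b)}=\I a\cap\I b.
\end{gather*}
These are nonempty down-sets. A set $X$ is {\em $M$-determined} if,
for all $u$, $u\in X$ is equivalent to $u\sqcap M\in X$.

\begin{lemma}
\label{lem-down}
\begin{enumerate}
\item $a\les b$ iff $\I a\cap W\subseteq\I b$.
\item Every nonempty $M$-determined down-set is of the form $\I a$.
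\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a finite valuation $\nu$ and $k\in\bN$, let $u(\nu,k)$ be the
vector with components $\max(k-\pi_i(\nu),0)$. These vectors are
exactly the elements of $W$, and $u(\nu,k)^-=u(\nu,\max(k-1,0))$. By
induction on $a$, we have $a(\nu)\ge k$ iff $u(\nu,k)\in\I a$. The
claim follows.

(2) We have $\I{s^k\pi_i}=\{u\mid u_i\le k\}$. For
$v\in\{0,\ldots,M\}^{m+1}$, the expression
$a_v=\min\{s^{v_i}\pi_i\mid v_i<M\}$ therefore satisfies
$\I{a_v}=\{u\mid u\sqcap M\le v\}$. Take the maximum of the $a_v$ for
all such $v$ in the given set.\qed
\end{proof}

We want to replace a solution by an $M$-determined one, with $M$
exponential. Taking inverse images under $u\mapsto u\sqcap M$
preserves unions and intersections, but may violate the constraints
$\alpha\simeq s\beta$. The remedy is to truncate $u$ at a level that
depends on $u$.

\begin{lemma}[Compression]
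\label{lem-compress}
Let $X_1,\ldots,X_n$ be down-sets and $M=(n+2)^{m+1}$. There is a
monotone map $\rho:\bN^{m+1}\to\bN^{m+1}$ such that
$\rho(W)\subseteq W$ and, for all $u$ and $k$:
\begin{enumerate}
\item $\rho(u)=\rho(u\sqcap M)$ and $\supp(\rho(u))=\supp(u)$;
\item $\rho(u)^-\in X_k$ iff $\rho(u^-)\in X_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_0=0$ and $M_r=(n+1)(M_{r-1}+1)$, so that $M_r<(n+2)^r$. We
choose a level $c_I$ for each $I\subseteq\{0,\ldots,m\}$. Let
$c_\emptyset=0$. If $|I|=r\ge1$, let $\one_I$ be the characteristic
vector of $I$, and consider the chain of vectors
$q(M_{r-1}+1)\one_I$ for $0\le q\le n+1$. It has $n+1$ pairs of
consecutive elements. Each $X_k$ separates at most one pair, so some
pair is separated by none. This gives a number $c_I$ with
$M_{r-1}<c_I\le M_r$ such that each $X_k$ either contains or is
disjoint from the box
\[
B_I=\{v\mid(c_I-M_{r-1}-1)\one_I\le v\le c_I\one_I\}.
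\]
Note that $I\subseteq I'$ implies $c_I\le c_{I'}$. Now define
\[
\ell(u)=\min_{j\in\bN}\,\bigl(j+c_{\{i\,\mid\,u_i>j\}}\bigr),
\qquad\rho(u)=u\sqcap\ell(u).
\]
The maps $\ell$ and $\rho$ are monotone, and $\rho(W)\subseteq
W$. Since $\ell(u)\le c_{\supp(u)}<M$, only the indices $j<M$ matter
in the minimum. Hence $\ell(u)=\ell(u\sqcap M)$ and
$\rho(u)=\rho(u\sqcap M)$. If $u\neq0$ then $\ell(u)\ge1$, so $\rho$
preserves supports. This proves (1).

Property (2) is clear for $u=0$. Otherwise, let $I=\supp(u)$ and
$r=|I|$. By separating $j=0$ from $j\ge1$, we get
$\ell(u)=\min(c_I,1+\ell(u^-))$. If $\ell(u)=1+\ell(u^-)$, then
$\rho(u)^-=\rho(u^-)$ and we are done.

If not, then $\ell(u)=c_I\le\ell(u^-)$, and $\ell(u^-)=c_I$ by
monotonicity. Take $j=\min_{i\in I}u_i$. The set $\{i\mid u_i>j\}$ is
strictly included in $I$, so $c_I=\ell(u)\le j+M_{r-1}$. Thus
$u_i\ge c_I-M_{r-1}$ for all $i\in I$. It follows that
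$\rho(u)^-=(u\sqcap c_I)^-$ and $\rho(u^-)=u^-\sqcap c_I$ both belong
to $B_I$, which proves (2).\qed
\end{proof}

\begin{lemma}
\label{lem-lattice}
$\SAT(\cA(\{\max,\min\}))$ is in NEXPTIME.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-down}(1), a substitution $\vphi$ solves a flat
problem iff the sets $X_\alpha=\I{\alpha\vphi}$ satisfy, at each
$u\in W$, one Boolean condition per constraint. For
$\alpha\simeq s\beta$, the condition is that $u\in X_\alpha$ iff
$u^-\in X_\beta$. For the other constraints, it only involves
$\supp(u)$ and the membership of $u$ in the sets $X_\alpha$.

Given a solution, apply Lemma \ref{lem-compress} to these sets and put
$Y_\alpha=\rho^{-1}(X_\alpha)$. This is an $M$-determined down-set
containing $0$. Let $u\in W$. The conditions of the second kind hold
for the $Y_\alpha$ at $u$ because they hold for the $X_\alpha$ at
$\rho(u)\in W$. For $\alpha\simeq s\beta$, we have
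\[
u\in Y_\alpha\iff\rho(u)\in X_\alpha\iff\rho(u)^-\in X_\beta
\iff\rho(u^-)\in X_\beta\iff u^-\in Y_\beta.
\]
Together with Lemma \ref{lem-down}(2), this shows that the problem is
satisfiable iff its conditions are met by nonempty $M$-determined
down-sets. Such a set is described by $(M+1)^{m+1}$ bits. The
conditions at $u$ then only depend on $u\sqcap(M+1)$, so they can be
checked in exponential time.\qed
\end{proof}

Both exponential bounds are optimal. The reductions are given at the
end of the paper.

\begin{lemma}
\label{lem-hard}
$\SAT(\cA(\{+,\max\}))$ and $\SAT(\cA(\{\max,\min\}))$ are
NEXPTIME-hard.
\end{lemma}

{\bf Undecidable cases.} A {\em Diophantine system} is a finite set of
equations of the forms $z=1$, $z=x+y$ and $z=xy$. By the theorem of
Davis, Putnam, Robinson and Matiyasevich \cite{matiyasevich93}, the
solvability of such systems is undecidable, both in $\bN$ and in the
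positive integers. Moreover, every recursively enumerable subset of
$\bN$ is the set of values taken by some variable in the solutions of
some system.

With $+$ and $\min$, we represent a number $k$ by the expression
$k\pi$. The constraint $\min(\alpha,s0)\le\pi$ forces $\alpha$ to be
finite without bounding $k$. The difficulty is to force $\alpha$ to be
linear in $\pi$ and independent of the other parameters. We achieve
enough of this by using parameters in pairs.

\begin{lemma}
\label{lem-minplus}
Let $F$ be $\{+,\min\}$ or $\{+,\max,\min\}$. From a Diophantine
system $S$, one can compute an inequality problem $\cC_S$, with
parameters $\pi_1,\ldots,\pi_4$ and unknowns $\alpha_{x,i}$ ($x$ a
variable of $S$, $1\le i\le4$), such that:
\begin{enumerate}
\item if $(k_x)_x$ solves $S$ in $\bN$, then
$\alpha_{x,i}\mapsto k_x\pi_i$ solves $\cC_S$;
\item if $\vphi$ solves $\cC_S$, then the weights of the expressions
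$\alpha_{x,1}\vphi$ solve $S$ in $\bN$.
\end{enumerate}
\end{lemma}

\begin{proof}
For numbers $a_i,b_i\in\bN$, the disjunction $\bigvee_i a_i\le b_i$ is
equivalent to
\[
\min_i\Bigl(a_i+\sum_{j\neq i}b_j\Bigr)\le\sum_j b_j.
\]
Let $[a=b\A c=d]$ be the conjunction of the two inequalities that
encode in this way $sa\le b\vee sb\le a\vee c\le d$ and
$sa\le b\vee sb\le a\vee d\le c$. For finite expressions, it holds iff
$c(\nu)=d(\nu)$ at every finite valuation where $a(\nu)=b(\nu)$. The
problem $\cC_S$ contains, for all $x$, $i$ and $j\neq i$:
\begin{itemize}
\item[(a)] $\min(\alpha_{x,i},s0)\le\pi_i$;
\item[(b)] $[\pi_i=\pi_j\A\alpha_{x,i}=\alpha_{x,j}]$;
\item[(c)] $[\pi_i=2\pi_j\A\alpha_{x,i}=2\alpha_{x,j}]$;
\end{itemize}
and one constraint for each equation of $S$:
\begin{itemize}
\item[(d)] $\alpha_{z,1}\simeq\pi_1$ for $z=1$;
\item[(e)] $\alpha_{z,1}\simeq\alpha_{x,1}+\alpha_{y,1}$ for $z=x+y$;
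\item[(f)] $[\pi_3=\alpha_{x,1}\A\alpha_{z,1}=\alpha_{y,3}]$ for $z=xy$.
\end{itemize}
Claim (1) is a direct check. In (f), if $\pi_3=k_x\pi_1$ then
$k_y\pi_3=k_z\pi_1$.

For (2), let $\vphi$ be a solution. By (a) at the zero valuation,
every $\alpha_{x,i}\vphi$ is finite. We view it as a monotone function
$A_{x,i}:\bN^4\to\bN$. Every expression $a$ without $\infty$ and
$\times$ has the following two properties, by induction on $a$:
\begin{itemize}
\item[(i)] $a(2\nu)\le2a(\nu)$ for all $\nu\in\bN^4$;
\item[(ii)] there is $k\in\bN$ such that, for each $w\in\bN^2$, the
function $t\mapsto a(t,t,w)-kt$ is bounded.
\end{itemize}
In (ii), $k$ is $1$ for $\pi_1$ and $\pi_2$, and $0$ for $\pi_3$,
$\pi_4$ and $0$. It is unchanged by $s$, and the operations $+$,
$\max$ and $\min$ act on it in the obvious way. In particular, it does
not depend on $w$.

Fix $x$ and let $g(t,w)=A_{x,1}(t,t,w)$, which equals $A_{x,2}(t,t,w)$
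by (b). By monotonicity and (c),
\[
g(2t,w)\ge A_{x,1}(2t,t,w)=2A_{x,2}(2t,t,w)\ge2g(t,w).
\]
By monotonicity and (i), $g(2t,w)\le g(2t,2w)\le2g(t,w)$. Hence
$g(t,w)=2^{-r}g(2^rt,w)$ for all $r$. Letting $r$ tend to infinity and
using (ii), we find $k_x\in\bN$ such that
\[
A_{x,1}(t,t,w)=k_xt\qquad\text{for all }t\in\bN,\ w\in\bN^2.
\]
In the same way, there is $k'_x$ such that $A_{x,3}(w,t,t)=k'_xt$ for
all $t$ and $w$. By (b) at $(1,1,1,1)$, we have $k'_x=k_x$, and this
number is the weight of $\alpha_{x,1}\vphi$.

At the same valuation, (d) gives $k_z=1$ and (e) gives
$k_z=k_x+k_y$. At $(1,1,k_x,k_x)$, the premise of (f) holds, and its
conclusion reads $k_z=k_yk_x$.\qed
\end{proof}

With multiplication, the ordering itself is undecidable. This is well
known when addition is available too (see \cite{shkaravska09} for
sized types). An identity of J.~Robinson \cite{robinson49} allows us
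to do without addition.

\begin{lemma}
\label{lem-times}
If $\times\in F$, then $\les$ is undecidable in $\cA(F)$.
\end{lemma}

\begin{proof}
Take a Diophantine system over the positive integers. For $z>0$, the
equation $z=x+y$ is equivalent to $(xz+1)(yz+1)=z^2(xy+1)+1$. Writing
each variable as the successor of a size variable, we obtain an
equivalent system $p_1=q_1,\ldots,p_k=q_k$ over $\bN$, whose terms are
built from variables, $0$, $s$ and $\times$. Now,
$(p^2+1)(q^2+1)-(pq+1)^2=(p-q)^2$. Therefore, at any finite valuation,
$a=\prod_i(p_iq_i+1)^2$ is at most $b=\prod_i(p_i^2+1)(q_i^2+1)$, with
equality iff the valuation solves the system. So the system has no
solution iff $sa\les b$.\qed
\end{proof}

We can now state the classification.

\begin{theorem}[Classification]
\label{thm-class}
Let $F\subseteq\{+,\times,\max,\min\}$.
\begin{enumerate}
\item If $\times\notin F$ and $\{+,\min\}\not\subseteq F$, then all
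typing problems over $\cA(F)$ are decidable. Moreover, $\SAT(\cA(F))$
is in polynomial time for $F=\emptyset$, $\{\max\}$ and $\{\min\}$, is
NP-complete for $F=\{+\}$, and is NEXPTIME-complete for
$F=\{+,\max\}$ and $\{\max,\min\}$.
\item Otherwise, $\SAT(\cA(F))$ is undecidable, and there is a fixed
signature with no rules in which $\Gamma\vdash t:T$ is undecidable.
\end{enumerate}
\end{theorem}

\begin{proof}
The first item follows from Lemmas \ref{lem-p}, \ref{lem-plus},
\ref{lem-lattice} and \ref{lem-hard}, and from Theorem
\ref{thm-dec}. By the same theorem, it is enough to exhibit the
signature of the second item.

If $\times\in F$, a single symbol $N:\star$ suffices by Lemma
\ref{lem-times}, since $x:N^a\vdash x:N^b$ iff $a\les b$. Otherwise,
choose a system $S$ with a variable $x$ whose set $K$ of values is not
recursive. Take the signature of Lemma \ref{lem-enc} for $\cC_S$ and
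$\vec\gamma=(\pi_1,\ldots,\pi_4,\alpha_{x,1})$. For
$\vec c=(\pi_1,\ldots,\pi_4,k\pi_1)$, the judgment of that lemma holds
iff $\cC_S$ has a solution mapping $\alpha_{x,1}$ to $k\pi_1$. By
Lemma \ref{lem-minplus}, this is the case iff $k\in K$.\qed
\end{proof}


\section{Conclusion and related works}
\label{sec-conclu}

Type-checking in CACSA depends on the size algebra only through the
satisfiability of inequalities. Among the usual operations, addition
can be combined with maximum, and maximum with minimum, but addition
cannot be combined with minimum. Our complexity bounds concern
constraints. They do not bound the cost of type-checking, which
includes normalization. As in \cite{blanqui05csl}, confluence,
termination and preservation of typing are assumptions on the rules,
and the types of symbols are given. We do not prove a new termination
criterion.

{\bf Minimal types.} The algorithms of \cite{blanqui05csl,blanqui18}
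compute a most general solution at each application. This yields a
most general type, which ours does not, but it limits the algebras
that can be treated. Postponing constraints instead of solving them is
a classical idea, used for ML in \cite{odersky99}, for universe levels
in \cite{harper91}, and for inductive constructions with the successor
algebra in \cite{barthe06,chan19}. Section \ref{sec-dec} is in the same
spirit. Lemma \ref{lem-transfer} lets us normalize instantiated types
only, so we never need size substitution to preserve normal forms.
This property may fail for rules that are not left-linear. For a
variant of $F_{<:}$, Xiao and Sun \cite{xiao26} also obtain decidable
type-checking without minimal types, by computing a finite set of
types that covers all the types of a term.

{\bf Richer size algebras.} Addition is allowed in
\cite{hughes96,xi02,blanqui06,barthe08}, in calculi without full
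dependent types. When constraints are read as formulas of Presburger
arithmetic, as in \cite{xi02,blanqui06}, maximum and minimum are
harmless, because an existential size only needs a value for each
value of the parameters. Rule (symb) asks for a single size expression
that works for all these values. Lemma \ref{lem-minplus} shows that
this difference is enough to lose decidability. Undecidability for
polynomial sizes was shown, in a first-order language, by Shkaravska,
van Eekelen and van Kesteren \cite{shkaravska09}.

{\bf Constraint solving.} The polynomial bound for the successor
algebra is due to Blanqui \cite{blanqui05csl,blanqui18}. The two other
polynomial cases rest on the tractability of constraints closed under
a semilattice operation \cite{jeavons97}. They are close to the
max-atom problem \cite{bezem08}, and our bound uses the fact that
$s^k$ is written in unary. In general, $\SAT(\cA(F))$ is a form of
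equational unification with constants. For $\max$ and $\min$ without
successor, it is related to unification in bounded distributive
lattices \cite{sofronie07}, where there are finitely many inequivalent
expressions over given constants. To our knowledge, the results for
$\{+,\max\}$, $\{\max,\min\}$ and $\{+,\min\}$ with successor and
parameters are new.


\section*{Proofs}

\subsection*{Proof of Lemma \ref{lem-p}}

We use the following fact \cite{jeavons97}. Consider variables ranging
over an explicitly given finite semilattice, and constraints on at
most three variables each, whose relations are closed under the
componentwise semilattice operation. Then satisfiability is decidable
in polynomial time. Indeed, keep a set of candidate values for each
variable, and repeatedly delete a candidate if, in some constraint on
that variable, it belongs to no satisfying tuple of candidates. No
solution is lost. If no set becomes empty, give each variable the join
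of its candidates. For each constraint, this is the join of the
remaining satisfying tuples, so it is a satisfying tuple.

We now put a flat problem in this form.

\medskip\noindent
{\bf Case $F=\emptyset$.} Up to $\eqs$, the expressions are $\infty$
and the $s^k\pi_i$ with $0\le i\le m$. We have
$s^k\pi_i\les s^l\pi_j$ iff $k\le l$ and $i\in\{0,j\}$. The least
upper bound of $s^k\pi_i$ and $s^l\pi_j$ is $s^{\max(k,l)}\pi_j$ if
$i\in\{0,j\}$, and $\infty$ if $i$ and $j$ are distinct and
nonzero. This operation commutes with $s$, so all flat constraints are
closed under it. By Lemma \ref{lem-gap}, we can restrict ourselves to
the subsemilattice made of $\infty$ and the $s^k\pi_i$ with $k\le
n+2$. Without the symbol $0$, the argument is the same, with $i\ge1$
and with $\infty$ replacing the superfluous variables of a solution.

\medskip\noindent
{\bf Case $F=\{\max\}$.} A finite expression is equivalent to
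$\max(k_0,\pi_1+k_1,\ldots,\pi_m+k_m)$, where $k_0$ is its value at
the zero valuation and $k_i\in\{-\infty,0,\ldots,k_0\}$, the value
$-\infty$ meaning that $\pi_i$ is absent. We represent $\infty$ by
$k_0=\cdots=k_m=\infty$. The ordering on expressions is the
componentwise ordering on these vectors, as one sees by taking the
zero valuation and then letting a single parameter grow. The
operations $s$ and $\max$ act componentwise. The vectors that
represent an expression are those such that $k_0\ge0$ and, for all
$i$, $k_i\le k_0$, with $k_i=\infty$ if $k_0=\infty$.

We thus obtain constraints of arity at most three on $n(m+1)$
variables, all closed under $\max$. By Lemma \ref{lem-gap}, the
variables can range over the chain $\{-\infty,0,\ldots,n+2,\infty\}$.

\medskip\noindent
{\bf Case $F=\{\min\}$.} Given an expression $a$, let $k_0$ be its
value when all parameters are $\infty$, and $k_i$ its value when
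$\pi_i$ is $0$ and the other parameters are $\infty$. Since $s$
distributes over $\min$, $a$ is equivalent to
$\min(k_0,\pi_1+k_1,\ldots,\pi_m+k_m)$. Hence the ordering, $s$ and
$\min$ are componentwise. The vectors obtained are those in
$(\bN\cup\{\infty\})^{m+1}$ with $k_i\le k_0$ for all $i$.

The problem is thus equivalent to a flat problem with $n'=n(m+1)$
unknowns and no parameter. By Lemma \ref{lem-gap}, these unknowns can
range over $\{0,\ldots,n'+2,\infty\}$, and all the constraints are
closed under $\min$.\qed

\subsection*{Proof of Lemma \ref{lem-hard}}

A {\em dependency quantified Boolean formula} has universal variables
$p_1,\ldots,p_r$, existential variables $v$ equipped with sets
$D_v\subseteq R=\{1,\ldots,r\}$, and a set of clauses. It is true if
there are functions $f_v:\{0,1\}^{D_v}\to\{0,1\}$ such that, for every
$\eta\in\{0,1\}^R$, the clauses hold when $p_j$ has value $\eta_j$ and
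$v$ has value $f_v(\eta|_{D_v})$. Deciding truth is NEXPTIME-complete
\cite{peterson01}.

By adding a dummy universal variable, we can assume that no $D_v$ is
empty. We write a clause as a nonempty set $c$ of pairs $(v,b)$, where
$v$ is any variable and $b\in\{0,1\}$. It holds if $v$ has value $b$
for some $(v,b)\in c$.

Both reductions use parameters $\pi_j^0,\pi_j^1$ for $j\in R$, and
unknowns $\alpha_v^0,\alpha_v^1$ for each existential variable
$v$. For $v=p_j$, we let $D_v=\{j\}$ and $f_v(\eta)=\eta_j$, and
$\alpha_v^b$ denotes the parameter $\pi_j^b$. For $D\subseteq R$ and
$\eta\in\{0,1\}^D$, let $\nu_\eta$ be the valuation that maps
$\pi_j^b$ to $1$ if $j\in D$ and $\eta_j=b$, and to $0$ otherwise.

\medskip\noindent
{\bf Case $F=\{+,\max\}$.} Let
$Q_D=\sum_{j\in D}\max(\pi_j^0,\pi_j^1)$. For every existential $v$,
every $b$ and every clause $c$, we take the constraints:
\begin{itemize}
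\item[(a)] $\alpha_v^b\le Q_{D_v}$;
\item[(b)] $\alpha_v^0+\alpha_v^1\le
\max_{j\in D_v}\bigl(\pi_j^0+\pi_j^1+2Q_{D_v\setminus\{j\}}\bigr)$;
\item[(c)] $Q_R\le\max_{(v',b')\in c}
\bigl(\alpha_{v'}^{b'}+Q_{R\setminus D_{v'}}\bigr)$.
\end{itemize}
This problem has polynomial size.

Assume that the formula is true. For $\eta\in\{0,1\}^D$, let
$L_\eta=\sum_{j\in D}\pi_j^{\eta_j}$, so that
$Q_D\eqs\max_\eta L_\eta$. Map $\alpha_v^b$ to
$\max\{L_\eta\mid f_v(\eta)=b\}$, which agrees with our convention for
universal variables. Then (a) holds. For (b), two assignments $\eta$
and $\eta'$ with $f_v(\eta)\neq f_v(\eta')$ differ at some $j$, so
$L_\eta+L_{\eta'}\les\pi_j^0+\pi_j^1+2Q_{D_v\setminus\{j\}}$. If $f_v$
is constant, the left-hand side of (b) is equivalent to $Q_{D_v}$,
which is below each term of the maximum. For (c), given
$\eta\in\{0,1\}^R$, choose $(v,b)\in c$ with
$f_v(\eta|_{D_v})=b$. Then
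$L_\eta\les L_{\eta|_{D_v}}+Q_{R\setminus D_v}$, which is below the
right-hand side.

Conversely, let $\vphi$ be a solution and $A_v^b=\alpha_v^b\vphi$. An
expression of this algebra is at least as large as each of its
variables. So, by (a), $A_v^b$ only contains parameters $\pi_j^0$ and
$\pi_j^1$ with $j\in D_v$. For $\eta\in\{0,1\}^R$, the value
$A_v^b(\nu_\eta)$ thus only depends on $\eta|_{D_v}$. We have
$Q_D(\nu_\eta)=|D|$, so (b) gives
$A_v^0(\nu_\eta)+A_v^1(\nu_\eta)\le2|D_v|-1$. Hence at most one $b$
satisfies $A_v^b(\nu_\eta)\ge|D_v|$. Let $f_v(\eta|_{D_v})$ be this
$b$, or $0$ if there is none. By (c), every clause contains a pair
$(v,b)$ with $A_v^b(\nu_\eta)\ge|D_v|$. Whether $v$ is existential or
universal, it then has value $b$. So the formula is true.

\medskip\noindent
{\bf Case $F=\{\max,\min\}$.} For every existential $v$ and every
clause $c$, we take:
\begin{itemize}
\item[(d)] $\min_{j\in D_v}\max(\pi_j^0,\pi_j^1)\le
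\max(\alpha_v^0,\alpha_v^1)$;
\item[(e)] $\min_{(v',b)\in c}\alpha_{v'}^{1-b}\le
\max_{j\in R}\min(\pi_j^0,\pi_j^1)$.
\end{itemize}

Assume that the formula is true. For $\eta\in\{0,1\}^D$, let
$K_\eta=\min_{j\in D}\pi_j^{\eta_j}$, and map $\alpha_v^b$ to
$\max\{K_\eta\mid f_v(\eta)=b\}$. Then (d) holds by
distributivity. Also by distributivity, the left-hand side of (e) is a
possibly empty maximum of terms $\min_{(v,b)\in c}K_{\eta_{v,b}}$ with
$f_v(\eta_{v,b})=1-b$. The partial assignments $\eta_{v,b}$ have no
common extension, for it would falsify $c$. So two of them disagree at
some $j$, and the term is below $\min(\pi_j^0,\pi_j^1)$.

Conversely, let $\vphi$ be a solution and $A_v^b=\alpha_v^b\vphi$. For
$v$ existential and $\eta\in\{0,1\}^{D_v}$, (d) gives some $b$ with
$A_v^b(\nu_\eta)\ge1$, and we let $f_v(\eta)$ be such a $b$. Now let
$\eta\in\{0,1\}^R$. By monotonicity, if a variable $v$ has value $b$
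under $\eta$, then $A_v^b(\nu_\eta)\ge1$. The right-hand side of (e)
is $0$ at $\nu_\eta$. So every clause contains a pair $(v,b)$ with
$A_v^{1-b}(\nu_\eta)=0$. Then $v$ does not have value $1-b$, and the
clause holds.\qed

\end{document}
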